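\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Gw}{{G^{\omega}}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pers}{\mathrm{pers}}
\newcommand{\last}{\mathrm{last}}

\title{A Short Proof of the Guarantees for\\ Discrete Morse Graph Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Persistence-guided discrete Morse simplification is widely used to extract a graph from a noisy density field. Dey, Wang and Wang proved that, under a natural noise model, its output lies in a neighborhood of the hidden graph and has the same loops, and that in the plane the neighborhood deformation retracts onto the output. We give a short, self-contained proof of these guarantees that uses no gradient paths and no Morse cancellations. First, the definition of the persistence pairing shows that the output includes into the neighborhood by an isomorphism on first homology. In the plane, this isomorphism alone then forces the neighborhood to collapse onto the output. We also show by an example that the last guarantee fails in every higher dimension.
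\end{abstract}

\section{Introduction}

Many data sets are concentrated along a network that is not observed directly. Vehicle traces accumulate along roads, and matter in the universe accumulates along filaments. A successful way to recover such a network is to follow the ridges of the density with discrete Morse theory, using persistent homology to discard the insignificant ones \cite{Sousbie,WWL}.

Dey, Wang and Wang \cite{DWW} gave the first reconstruction theorem for this method; see \cite{DWbook} for a textbook account of the subject. They assume that the density is high on a neighborhood $\Gw$ of a hidden graph $G$ and low elsewhere. They show that the output $\Ghat$ lies in $\Gw$, that it is homotopy equivalent to $G$, and that retracting $\Gw$ to $G$ carries $\Ghat$ over all the loops of $G$. In the plane they show, in addition, that $\Gw$ deformation retracts to $\Ghat$.

Their analysis follows a gradient vector field through a sequence of cancellations. Containment rests on results of \cite{Attali,BLW} and on an invariant maintained during the cancellations. The planar statement takes most of the work. The domain is completed to a sphere, edge-triangle pairs are canceled as well, two families of $2$-chains are compared by a double induction, and a further induction counts gradient paths in an evolving partition of the triangles. The retraction is then assembled region by region. We know of no other proof of the planar statement.

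Several related results are known. Fasy, Majhi and Wenk \cite{FMW} sketch a guarantee for a variant of the model with two thresholds. Magee and Wang \cite[Theorem~3.5]{MW} determine the first Betti number of the output for any filtration, and show that the output contains a lexicographically optimal persistent cycle basis. Their theorem covers the loop count, but not the containment of the whole output or the retraction. The principle that a minimum spanning tree and the currently surviving edges carry the first homology of a sublevel set underlies Kurlin's homologically persistent skeleton \cite{Kurlin,KKL}.

\subparagraph*{Contributions and organization.}
We prove all of the above guarantees of \cite{DWW} directly from the definition of the persistence pairing. Sections~\ref{sec:prelim}--\ref{sec:noise} describe the pairing, the algorithm and the noise model. Section~\ref{sec:general} treats all dimensions. From \cite{DWW} we keep the observation that $\Gw$ is a sublevel set whose surviving edges are the ones the algorithm selects. Containment then holds simply because a greedy spanning tree of the domain restricts to a spanning tree of $\Gw$.

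The main simplification is in Section~\ref{sec:2D}: the planar guarantee needs no further analysis of the algorithm. Injectivity of $H_1(\Ghat)\to H_1(\Gw)$ lets us collapse all triangles, and surjectivity lets us collapse the surplus edges. This two-case argument replaces Propositions~6.2, 6.4 and 6.5, Claim~6.6 and Theorem~6.3 of \cite{DWW}. (We use the numbering of the arXiv version.) The appendices are not needed for the proof. They explain three conventions in the statements, and answer negatively the question in \cite[Section~6]{DWW} of extending the planar guarantee to higher dimensions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Homology and collapses}

All complexes and graphs are finite. Chains have coefficients in $\mathbb{Z}_2$. We write $Z_k$, $B_k$ and $H_k$ for cycles, boundaries and homology, and $b_1=\dim H_1$. For a graph, $H_1=Z_1$. A connected graph has $b_1$ edges outside any spanning tree and is homotopy equivalent to a wedge of $b_1$ circles.

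If a simplex $\sigma$ is a proper face of exactly one simplex $\tau$, deleting $\sigma$ and $\tau$ is an \emph{elementary collapse}. A complex \emph{collapses} to a subcomplex if a sequence of such deletions leads to that subcomplex. In this case it also deformation retracts to it.

\subsection{Persistence pairing}

Order the simplices of a complex $K$ so that each comes after its proper faces, and let $v_0$ be the first vertex. An initial segment of the order is a subcomplex, which we call a \emph{prefix}. For a nonzero chain $c$, let $\last(c)$ be its latest simplex.

The persistence algorithm \cite{ELZ} treats the simplices $\tau$ in order. It starts from $r_\tau=\partial\tau$. While $r_\tau$ is nonzero and has the same last simplex as an earlier nonzero $r_{\tau'}$, it adds $r_{\tau'}$ to $r_\tau$. If this ends with $r_\tau=0$, then $\tau$ is \emph{positive}. Otherwise $\tau$ is \emph{negative}, and $(\last(r_\tau),\tau)$ is a \emph{persistence pair}.

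For a prefix $L$, the nonzero chains $r_\tau$ with $\tau\in L$ span the boundaries of $L$. Their last simplices are distinct, so they form a basis. In particular, $\tau$ is positive exactly when $\partial\tau$ is a sum of boundaries of earlier simplices. In other words,
\begin{equation}\label{eq:positive}
\text{a simplex is positive if and only if it is the last simplex of some cycle.}
\end{equation}
Thus the first member of each pair is positive, and no simplex is in two pairs. The vertex $v_0$ is unpaired, since a nonzero $0$-boundary has at least two vertices. The following standard facts are all that we need.

\begin{lemma}\label{lem:prefix}
Let $L$ be a connected prefix, and let $E(L)$ be the set of positive edges of $L$ that are not paired with a triangle of $L$.
\begin{itemize}
\item[(i)] The negative edges of $L$ form a spanning tree of $L$. Every vertex of $L$ other than $v_0$ is paired with one of them.
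\item[(ii)] $|E(L)|=b_1(L)$, and no nonzero element of $B_1(L)$ has its last edge in $E(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:positive}, an edge is negative exactly when earlier edges do not connect its endpoints. This is Kruskal's greedy rule, which builds a spanning tree. If $L$ has $n$ vertices, the $n-1$ tree edges have distinct partners among the $n-1$ vertices of $L$ other than $v_0$.

(ii) By (i), $L$ has $\dim Z_1(L)$ positive edges. The chains $r_t$ of the negative triangles $t\in L$ form a basis of $B_1(L)$, so exactly $\dim B_1(L)$ of these edges are paired in $L$. This gives the count. The basis elements have distinct last edges, so the last edge of a nonzero sum of them is $\last(r_t)$ for some $t\in L$. That edge is paired with $t$.
\end{proof}

\section{Reconstruction algorithm}
\label{sec:alg}

\subparagraph*{Problem setup.}
The input consists of a triangulation $K$ of the cube $[0,1]^d$, a density $\rho$ on its vertices, and a threshold $\delta$. For a simplex $\sigma$, put $f(\sigma)=\max_{v\in\sigma}(-\rho(v))$. Order the simplices by nondecreasing $f$, with faces first. Any lower-star filtration of $-\rho$ is such an order. Both members of a pair $(\sigma,\tau)$ have \emph{persistence} $f(\tau)-f(\sigma)$, and an unpaired simplex has persistence $\infty$.

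The guarantees of \cite{DWW} are stated for the following algorithm, called {\sf MorseReconSimp} there. Its output depends only on the $2$-skeleton of $K$.
\begin{enumerate}
\item Compute the persistence pairs.
\item Let $\T$ be the forest consisting of all vertices and all negative edges $e$ with $\pers(e)\le\delta$. Root each of its trees at a vertex of smallest $f$-value, and let $\pi(u)$ be the path in $\T$ from a vertex $u$ to its root.
\item Return the union $\Ghat$ of $\pi(u)\cup\{e\}\cup\pi(v)$ over all edges $e=\langle u,v\rangle$ with $\pers(e)>\delta$.
\end{enumerate}
If no edge qualifies in Step~3, then $\T$ is a single tree, and we take $\Ghat$ to be its root.

\section{Noise model}
\label{sec:noise}

A subcomplex of $K$ is \emph{full} if it contains every simplex of $K$ spanned by its vertices.

\begin{definition}[\cite{DWW}]\label{def:noise}
Let $G\subset[0,1]^d$ be a connected graph and let $\beta>2\nu\ge0$. The density $\rho$ is a \emph{$(\beta,\nu,\omega)$-approximation} of $G$ if $K$ has a full subcomplex $\Gw$ such that:
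\begin{itemize}
\item[C-1] $\Gw$ contains $G$, deformation retracts to $G$, and has all its vertices within distance $\omega$ of $G$.
\item[C-2] The values of $\rho$ lie in $[\beta,\beta+\nu]$ at the vertices of $\Gw$, and in $[0,\nu]$ at the other vertices.
\end{itemize}
\end{definition}

The phrase \emph{under the noise model} means that $\rho$ is such an approximation and that $\nu\le\delta<\beta-\nu$. Given C-2, fullness says exactly that $\Gw$ is a sublevel set of $f$. It is implicit in \cite{DWW}, where it is used in this form in the proof of Proposition~5.4, and it cannot be dropped (Appendix~\ref{app:conventions}).

\section{Theoretical guarantee}
\label{sec:general}

Here the dimension $d$ is arbitrary. We first identify the objects that the algorithm computes.

\begin{proposition}\label{prop:tree}
Under the noise model, $\Gw$ is a connected prefix, and:
\begin{itemize}
\item[(i)] $\T$ is a spanning tree of $K$, and $\T\cap\Gw$ is a spanning tree of $\Gw$.
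\item[(ii)] The edges with persistence greater than $\delta$ are exactly those of $E(\Gw)$.
\end{itemize}
\end{proposition}

\begin{proof}
By C-2 and fullness, $f$ has values in $[-\beta-\nu,-\beta]$ on $\Gw$ and in $[-\nu,0]$ on $K\setminus\Gw$. So $\Gw$ is a prefix, and it is connected by C-1. A pair with both members in $\Gw$, or both outside it, has persistence at most $\nu\le\delta$. Any other pair has its first member in $\Gw$ and its second outside, and has persistence at least $\beta-\nu>\delta$.

By Lemma~\ref{lem:prefix}(i), no vertex of $\Gw$ is paired with an edge outside $\Gw$. Hence $\T$ contains every negative edge, and (i) is Lemma~\ref{lem:prefix}(i) for $K$ and for $\Gw$. Since $b_1(K)=0$, Lemma~\ref{lem:prefix}(ii) shows that every positive edge is paired with a triangle. Its persistence exceeds $\delta$ exactly when the edge is in $\Gw$ and the triangle is not. This is (ii).
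\end{proof}

\begin{theorem}\label{thm:main}
Under the noise model, $\Ghat$ is a connected subgraph of $\Gw$, and the inclusion induces an isomorphism $H_1(\Ghat)\to H_1(\Gw)$.
\end{theorem}

\begin{proof}
The root of $\T$ minimizes $f$, so it lies in the subtree $\T\cap\Gw$. Hence $\pi(u)\subseteq\Gw$ for every vertex $u$ of $\Gw$. By Proposition~\ref{prop:tree}(ii), $\Ghat$ consists of a union of such paths, which is a tree, together with the edges of $E(\Gw)$, which are not in this tree but have their endpoints on it. Therefore $\Ghat$ is connected, $\Ghat\subseteq\Gw$, and
\[
b_1(\Ghat)=|E(\Gw)|=b_1(\Gw).
\]
It remains to prove injectivity. The last edge of a nonzero cycle of $\Ghat$ is positive by \eqref{eq:positive}. It is thus not in $\T$, so it is in $E(\Gw)$. By Lemma~\ref{lem:prefix}(ii), the cycle is not a boundary in $\Gw$.
\end{proof}

The containment is Theorem~5.2 of \cite{DWW}. Their Proposition~5.4 and Theorem~5.5 follow at once; see Appendix~\ref{app:conventions} on the wording of the latter.

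\begin{corollary}\label{cor:loops}
Under the noise model, $\Ghat$ is homotopy equivalent to $G$. Moreover, every deformation retraction $F:\Gw\times[0,1]\to\Gw$ onto $G$ restricts to a homotopy from the inclusion of $\Ghat$ to a map onto a set $G'\subseteq G$ that contains every cycle of $G$ and has $b_1(G')=b_1(G)$.
\end{corollary}

\begin{proof}
Both graphs are connected and $b_1(\Ghat)=b_1(\Gw)=b_1(G)$, so they are homotopy equivalent. The set $G'=F(\Ghat,1)$ is compact and connected, so it is a subgraph of a subdivision of $G$. Thus $H_1(G')\to H_1(G)$ is an inclusion of cycle spaces. The isomorphism $H_1(\Ghat)\to H_1(\Gw)\to H_1(G)$ factors through this inclusion, so the two cycle spaces are equal.
\end{proof}

\section{Additional guarantee in the plane}
\label{sec:2D}

We now prove Theorem~6.1 of \cite{DWW}, with the retraction realized by elementary collapses.

\begin{theorem}\label{thm:plane}
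Under the noise model with $d=2$, the complex $\Gw$ collapses to $\Ghat$. In particular, both $G$ and $\Ghat$ are deformation retracts of $\Gw$.
\end{theorem}

The assertion about $G$ is part of C-1. The rest follows from Theorem~\ref{thm:main} and the next lemma, applied with $X=\Gw$ and $A=\Ghat$. Statements of this kind are familiar in planar topology and in the thinning of images (compare \cite{PCMB}), and we claim no novelty for the lemma itself.

\begin{lemma}\label{lem:collapse}
Let $X$ be a connected simplicial complex in $\mathbb{R}^2$, and let $A\subseteq X$ be a nonempty connected subgraph whose inclusion induces an isomorphism $H_1(A)\to H_1(X)$. Then $X$ collapses to $A$.
\end{lemma}

\begin{proof}
An elementary collapse that deletes nothing from $A$ preserves the hypotheses. It therefore suffices to find one whenever $X\ne A$.

Suppose that $X$ has a triangle, and let $c$ be the sum of all its triangles. In the plane an edge lies in at most two triangles, so $\partial c$ consists of the edges that lie in exactly one. There is such an edge: follow a ray from inside a triangle, avoiding all vertices, to where it last leaves the union of the triangles. So $\partial c$ is a nonzero cycle that bounds in $X$. Since $Z_1(A)=H_1(A)$ injects into $H_1(X)$, some edge of $\partial c$ is not in $A$. Collapse this edge with its unique triangle.

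Suppose that $X$ has no triangle. Contracting $A$ to a vertex gives a connected multigraph with first Betti number $b_1(X)-b_1(A)=0$, that is, a tree. As $X\ne A$, this tree has an edge, and hence a leaf other than the contracted vertex. That leaf is a vertex outside $A$ lying in exactly one edge of $X$. Collapse it with that edge.
\end{proof}

\appendix

\section{Conventions in the statements}
\label{app:conventions}

Our wording differs from that of \cite{DWW} in three places. In each, the statement would be false without the adjustment.

\subparagraph*{Fullness.}
Let $G=\Gw$ be the boundary of a triangle of $K$, with $\rho=\beta$ at its three vertices and $\rho=0$ elsewhere. Every condition except fullness holds. The same density satisfies Definition~\ref{def:noise} for a one-vertex graph, with the closed triangle as its neighborhood. By Theorem~\ref{thm:main} the output has no cycle, although $G$ has one.

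\subparagraph*{Trees.}
By Proposition~\ref{prop:tree}(ii) and Lemma~\ref{lem:prefix}(ii), Step~3 selects no edge exactly when $G$ is a tree. The literal output is then empty, and so is not homotopy equivalent to $G$. This is why we return the root.

\subparagraph*{The image $G'$.}
Theorem~5.5 of \cite{DWW} describes $G'$ as the minimal subset of $G$ with the same first Betti number, that is, the union of the cycles of $G$. The argument there shows that the image \emph{contains} this subset, as does Corollary~\ref{cor:loops}. Equality can fail. If $G=\Gw$ is a cycle with one pendant edge and $\rho$ has its unique maximum at the leaf, then that leaf is the root and $G'=\Ghat=G$.

\section{Failure of the retraction in higher dimensions}

\begin{proposition}
For every $d\ge3$ there is an input under the noise model for which $\Gw$ does not deformation retract to $\Ghat$.
\end{proposition}

\begin{proof}
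Let $G$ be a simple closed polygon inside the cube, and let $\Gw\cong S^1\times D^{d-1}$ be a thin polyhedral tube around it. Choose a simple closed polygon $C$ that winds three times around the tube, for instance a fine polygonal approximation of the curve $\theta\mapsto(e^{3i\theta},\tfrac12e^{i\theta})$ in $S^1\times D^2\subseteq S^1\times D^{d-1}$. Triangulate the cube with $C$ and $\Gw$ as subcomplexes, and subdivide barycentrically to make both full. Let $\rho$ be $4$ at the vertices of $C$, $3$ at the other vertices of $\Gw$, and $0$ elsewhere. The noise model holds with $\beta=3$ and $\nu=\delta=1$.

The polygon $C$ is a prefix. Its last edge $e$ is positive and its other edges are negative. If $e$ were paired with a triangle $t\in\Gw$, then $r_t$ would be a nonzero cycle in $C$, hence $C$ itself. But $C$ does not bound modulo $2$ in $\Gw$, because $3$ is odd. So $e\in E(\Gw)$, and $E(\Gw)=\{e\}$ since $b_1(\Gw)=1$.

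By Proposition~\ref{prop:tree}, $e$ is the only selected edge, and the path $C\setminus\{e\}$ lies in $\T$. This path contains the root, so $\Ghat=C$. The inclusion $\Ghat\subseteq\Gw$ induces multiplication by $3$ on $\pi_1\cong\mathbb{Z}$, and is therefore not a homotopy equivalence.
\end{proof}

\end{document}
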